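\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Conv}{Conv}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\begin{document}

\title[Smooth lattice polytopes with small degree]
{An elementary classification of smooth $\Q$-normal lattice polytopes
with small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo and Mons\^ores used Adjunction Theory and Mori Theory to classify the
smooth $\Q$-normal lattice polytopes of dimension $n$ and codegree at least
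$\frac{n+1}{2}$. We give a short proof of their theorem that needs only the
definitions and basic convexity. Among the facets closest to the core of the
polytope, we choose one over which the polytope has least height. Its equation
at a farthest vertex defines a projection onto a dilated simplex, and the
classification can be read off from this projection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P\subset\R^n$ be a lattice polytope of dimension $n\geq1$. Its
\emph{codegree} $\codeg(P)$ is the least positive integer $c$ for which the
interior of $cP$ meets $\Z^n$, and its \emph{degree} is $n+1-\codeg(P)$. For
example, the standard simplex $\Delta_n$ has degree $0$. The main source of
polytopes with small degree is the following construction, taken from
\cite{DDRP}.

\begin{de}
Let $P_0,\dots,P_k\subset\R^m$ be lattice polytopes of dimension $m$ with a
common normal fan, and let $s\geq1$ be an integer. The associated \emph{strict
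generalized Cayley polytope} of order $s$ is
$$
\Cayley^s(P_0,\dots,P_k):=
\Conv\big(\{0\}\times P_0,\ \{se_1\}\times P_1,\ \dots,\ \{se_k\}\times P_k\big)
\subset\R^k\times\R^m .
$$
We allow $m=0$, which gives $s\Delta_k$.
\end{de}

Batyrev and Nill \cite{BN} asked whether a lattice polytope must have a Cayley
structure once its dimension is large compared with its degree. Dickenstein,
Di~Rocco and Piene \cite{DDRP} proved that a smooth polytope with
$\codeg(P)\geq\frac{n+3}{2}$ is a strict Cayley polytope of order $1$, provided
that it is \emph{$\Q$-normal} (Definition~\ref{qnormal}). Dickenstein and Nill
\cite{DN} removed this proviso. A recent preprint of Hofscheier and Kurylenko
\cite{HK}, which also reports independent work of de~Castro, shows that every
lattice polytope in this range has lattice width one.

For smaller codegree, Cayley polytopes of higher order appear. Our purpose is
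to give an elementary proof of the main theorem of Araujo and Mons\^ores, which
describes them.

\begin{teo}[\cite{AM}]\label{main}
A smooth $\Q$-normal lattice polytope $P\subset\R^n$ of dimension $n$ satisfies
$\codeg(P)\geq\frac{n+1}{2}$ if and only if, up to isomorphism, it occurs in the
following list:
\begin{enumerate}
\item[{\rm (i)}] $s\Delta_1$ with $s\geq1$, for $n=1$;
\item[{\rm (ii)}] $3\Delta_3$, for $n=3$;
\item[{\rm (iii)}] $2\Delta_n$;
\item[{\rm (iv)}] $\Cayley^1(P_0,\dots,P_k)$ with $k\geq\frac{n-1}{2}$;
\item[{\rm (v)}] $\Cayley^2(a_0\Delta_1,\dots,a_{n-1}\Delta_1)$ with $n$ odd
and $a_0\equiv\dots\equiv a_{n-1}\pmod 2$.
\end{enumerate}
\end{teo}

The only earlier proof that we know is the one in \cite{AM} (see also
\cite{Mon}). It studies the nef value morphism of the toric variety of $P$. Its
ingredients include the structure of toric extremal contractions, the
Ionescu--Wi\'sniewski inequality, a theorem of Beltrametti, Sommese and
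Wi\'sniewski on large nef values, Wi\'sniewski's classification of Fano
manifolds of large index, and Fujita's lemma on projective bundles.

We replace these by two short arguments with affine functions, neither of which
assumes anything about the codegree. Proposition~\ref{projection} projects every
smooth $\Q$-normal polytope onto a simplex $s\Delta_k$ that controls its
codegree. Proposition~\ref{cayley} shows that this projection is a strict Cayley
structure whenever $s$ and $k+1$ are coprime. Theorem~\ref{main} then amounts to
solving the inequalities $s\lfloor n/2\rfloor\leq k\leq n$.

Several ideas come from earlier work. The facts collected in
Lemma~\ref{basic} are known from \cite{DDRP} and \cite{DHNP}, and bounding the
codegree by means of a projection goes back to \cite{BN}.
Proposition~\ref{projection} is modelled on Batyrev's theorem that a smooth
projective fan has a primitive collection with sum zero
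\cite[Proposition~3.2]{Bat}, which also rests on a minimal choice. The device of
taking a facet of least width and expanding its normal at a farthest vertex
appears in work of Averkov, Hofscheier and Nill \cite[Lemma~3.10]{AHN}. What we
add is the observation that $\Q$-normality allows this minimization to be
carried out among the facets closest to the core, together with the divisibility
argument in Proposition~\ref{cayley}. None of the cited results is assumed in
the proofs below.

\medskip

\noindent{\bf Notation and conventions.}
We write $e_1,\dots,e_k$ for the standard basis of $\R^k$, and put $e_0=0$ and
$\Delta_k=\Conv(e_0,\dots,e_k)$. Isomorphisms of lattice polytopes are affine
isomorphisms that preserve the lattice. The normal fan of $P$ is $\Sigma_P$.

\section{Preliminaries}

\subsection{Coordinates at a vertex}

Each facet of $P$ has a \emph{facet function} $\ell=\langle\eta,\cdot\rangle+a$.
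Here $\eta$ is the primitive inner normal, and $a\in\Z$ is chosen so that $\ell$
vanishes on the facet. The polytope $P$ is \emph{smooth} if at every vertex $v$
exactly $n$ facet functions $x_1,\dots,x_n$ vanish, and their normals form a
basis of $\Z^n$.

In that case $(x_1,\dots,x_n)$ is a lattice-preserving affine isomorphism, and
we call the $x_j$ the \emph{coordinates at $v$}. In these coordinates $v=0$, the
polytope agrees with $\R^n_{\geq0}$ near $0$, and all facet functions have
integer coefficients. In particular, $v$ has one neighbouring vertex on each
positive coordinate axis. We denote by $v(t)$ the point whose coordinates at $v$
are $(t,\dots,t)$. Note that $v(t)-v\in t\Z^n$.

\subsection{Adjoint polytopes, $\Q$-normality and the core}

For $t\geq0$, the \emph{adjoint polytope} $P^{(t)}$ is the set of points at
which every facet function of $P$ is at least $t$. Put
$$
\sigma:=\max\{t\mid P^{(t)}\neq\varnothing\},\qquad
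\lambda:=\sup\{t\mid P^{(t)}\neq\varnothing,\ \Sigma_{P^{(t)}}=\Sigma_P\}.
$$
The maximum exists by compactness, and it is positive.

\begin{de}\label{qnormal}
The polytope $P$ is \emph{$\Q$-normal} if $\lambda=\sigma$. As in \cite{DHNP},
the \emph{core} of $P$ is $C:=P^{(\sigma)}$. By a \emph{core function} we mean a
facet function that is identically equal to $\sigma$ on $C$.
\end{de}

For the next lemma, compare \cite[Lemmas~1.13 and~2.2]{DHNP} and
\cite[Lemma~2.4]{DDRP}.

\begin{lemma}\label{basic}
Let $P$ be smooth and $\Q$-normal. Then:
\begin{enumerate}
\item[{\rm (a)}] $P$ has a core function;
\item[{\rm (b)}] $v(\sigma)\in C$ for every vertex $v$;
\item[{\rm (c)}] $\codeg(P)\leq\lceil 1/\sigma\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise each facet function exceeds $\sigma$ at some point of $C$. At the
average of these points all facet functions exceed $\sigma$, which contradicts
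the maximality of $\sigma$.

(b) Suppose that $\Sigma_{P^{(t)}}=\Sigma_P$. Then each defining inequality
$\ell\geq t$ gives a facet of $P^{(t)}$, so the vertex of $P^{(t)}$ with the
same normal cone as $v$ is $v(t)$. Hence $\ell(v(t))\geq t$ for every facet
function $\ell$. By continuity this also holds for $t=\lambda=\sigma$.

(c) Put $c=\lceil1/\sigma\rceil$ and use the coordinates at a vertex $v$. By
(b), $v(\sigma)$ is interior to $P$. Since $0\in P$ and $0<1/c\leq\sigma$, so is
$v(1/c)$. Thus $(1,\dots,1)$ is interior to $cP$.
\end{proof}

\section{Cayley Polytopes and Projections onto Simplices}

Throughout this section $P\subset\R^n$ is a smooth $\Q$-normal lattice polytope
of dimension $n$.

\begin{prop}\label{projection}
There are integers $s\geq1$ and $1\leq k\leq n$, and coordinates
$x_1,\dots,x_n$ at a vertex $v$, such that
$$
x_0:=s-x_1-\dots-x_k,\quad x_1,\quad\dots,\quad x_k
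$$
are core functions, each with maximum $s$ on $P$. In particular,
$(x_1,\dots,x_k)$ maps $P$ onto $s\Delta_k$, and $\sigma=\frac{s}{k+1}$.
\end{prop}

\begin{proof}
Among the core functions, choose one, $x_0$, whose maximum $s$ on $P$ is
smallest. Let $v$ be a vertex with $x_0(v)=s$. Then $s$ is a positive integer.
Since $v$ maximizes $x_0$, in the coordinates at $v$ we have
$$
x_0=s-b_1x_1-\dots-b_nx_n
$$
with integers $b_j\geq0$, not all zero. Number the coordinates so that $b_j>0$
exactly for $j\leq k$. By Lemma~\ref{basic}(b), every $p\in C$ satisfies
$$
\sum_{j=1}^k b_j\big(x_j(p)-\sigma\big)=x_0\big(v(\sigma)\big)-x_0(p)=0 .
$$
The summands are nonnegative, so they all vanish. Thus $x_1,\dots,x_k$ are core
functions. For $1\leq j\leq k$, the choice of $x_0$ and the inequality
$b_jx_j\leq s$ on $P$ now give
$$
s\ \leq\ \max_P x_j\ \leq\ s/b_j .
$$
Hence $b_j=1$ and $\max_Px_j=s$.

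The image of $P$ under $(x_1,\dots,x_k)$ is a convex subset of $s\Delta_k$. It
contains every vertex of $s\Delta_k$, because each of $x_0,\dots,x_k$ attains
the value $s$. Finally, evaluating $x_0+\dots+x_k=s$ on $C$ gives
$(k+1)\sigma=s$.
\end{proof}

We keep these coordinates and put $m=n-k$. For $0\leq i\leq k$, the set
$F_i:=P\cap\{x_i=s\}$ is a nonempty face of $P$. It has the form
$\{se_i\}\times P_i$ for a lattice polytope $P_i\subset\R^m$.

\begin{prop}\label{cayley}
If $\gcd(s,k+1)=1$, then $P=\Cayley^s(P_0,\dots,P_k)$. Moreover, vertices of
$P_i$ and $P_j$ with the same normal cone are congruent modulo $s\Z^m$.
\end{prop}

\begin{proof}
Let $w$ be any vertex of $P$, and let $0\leq i\leq k$. We have
$w(\sigma)-w\in\sigma\Z^n$, and $x_i(w(\sigma))=\sigma$ by
Lemma~\ref{basic}(b). Since $\sigma=\frac{s}{k+1}$ is in lowest terms, it
follows that
$$
x_i(w)\in\sigma\Z\cap\Z=s\Z .
$$
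The numbers $x_0(w),\dots,x_k(w)$ are nonnegative with sum $s$. So one of them
is $s$ and the others are $0$. Therefore $P=\Conv(F_0\cup\dots\cup F_k)$.

It remains to compare the $P_i$. Let $w$ be a vertex of $F_i$. The coordinates
at $w$ consist of $x_0,\dots,x_k$ with $x_i$ omitted, and $m$ further facet
functions $g_1,\dots,g_m$. Hence $P_i$ has dimension $m$, and its normal cone at
$w$ is generated by the linear parts of $g_1,\dots,g_m$, restricted to
$\{0\}\times\R^m$.

Given $j\in\{0,\dots,k\}\setminus\{i\}$, let $w'$ be the neighbour of $w$ on
the $x_j$-axis of the coordinates at $w$. Then $x_j(w')>0$, so $x_j(w')=s$ and
$w'\in F_j$. Since $g_1,\dots,g_m$ still vanish at $w'$, the normal cone of
$P_j$ at $w'$ equals that of $P_i$ at $w$. As $i$, $j$ and $w$ were arbitrary,
all the $P_i$ have the same normal fan. Lastly, in the coordinates at $w$ the
point $w'$ is $s$ times a basis vector, so $w'-w\in s\Z^n$.
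\end{proof}

\begin{example}
Coprimality cannot be omitted. The hexagon defined by $|x|,|y|,|x+y|\leq1$ is
smooth and $\Q$-normal, and it has $s=k+1=2$. It is not the convex hull of two
segments.
\end{example}

\section{Proof of Theorem~\ref{main}}

Every lattice segment is isomorphic to some $s\Delta_1$ and has codegree at
least $1$. So we may assume that $n\geq2$. Put $q=\lfloor n/2\rfloor\geq1$. Then
$n\leq2q+1$, and the condition $\codeg(P)\geq\frac{n+1}{2}$ is equivalent to
$\codeg(P)>q$.

We begin with the polytopes in the list. Those in (ii)--(v) have a coordinate
projection onto $s\Delta_k$, where $(s,k)$ is $(3,3)$, $(2,n)$, $(1,k)$ and
$(2,n-1)$, respectively. An interior lattice point of $cP$ projects to an
interior lattice point of $cs\Delta_k$, which forces $cs\geq k+1$. In each of
the four cases we obtain $\codeg(P)\geq\frac{k+1}{s}>q$.

Now let $P$ be smooth and $\Q$-normal with $\codeg(P)>q$. Take $s$, $k$, $v$
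and the coordinates given by Proposition~\ref{projection}. By
Lemma~\ref{basic}(c) we have $\lceil\frac{k+1}{s}\rceil>q$, so $k+1>sq$. Thus
\begin{equation}\label{ineq}
sq\ \leq\ k\ \leq\ n\ \leq\ 2q+1 .
\end{equation}

\medskip

{\it Case 1: $s=1$.} Proposition~\ref{cayley} gives
$P=\Cayley^1(P_0,\dots,P_k)$, and $k\geq q\geq\frac{n-1}{2}$ by \eqref{ineq}.
This is (iv).

\medskip

{\it Case 2: $s\geq2$ and $k=n$.} Proposition~\ref{projection} gives
$P=s\Delta_n$. By \eqref{ineq}, either $s=2$, or $q=1$ and $s=n=3$. These are
(iii) and (ii).

\medskip

{\it Case 3: $s\geq2$ and $k<n$.} Here \eqref{ineq} gives
$2q\leq sq\leq k\leq n-1\leq2q$. So $s=2$, and $k+1=n$ is odd.
Proposition~\ref{cayley} applies, and $P=\Cayley^2(P_0,\dots,P_{n-1})$ for
segments $P_i$. The coordinate $x_n$ is nonnegative on $P$. It vanishes at
$v\in F_0$ and, for $1\leq i\leq k$, at the neighbour of $v$ on the $x_i$-axis,
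which lies in $F_i$. Hence $P_i=[0,a_i]=a_i\Delta_1$ for positive integers
$a_i$. These are congruent modulo $2$ by the last assertion of
Proposition~\ref{cayley}. This is (v), and the proof is complete.
\hfill$\square$

\begin{rem}
In Theorem~\ref{main}, $\Q$-normality is a hypothesis. Araujo and Mons\^ores
also show that every smooth polytope in the list satisfies it. We did not need
this fact, but it too can be checked directly.

A product of dilated standard simplices is $\Q$-normal, since its adjoint
polytopes are obtained by shrinking each factor. This leaves (iv) and (v) with
$n\geq2$. Write $P_i$ as the set of $y\in\R^m$ with
$\langle\eta,y\rangle+a_{\eta,i}\geq0$, where $\eta$ runs over the common
primitive facet normals, and put $x_0=s-x_1-\dots-x_k$. The fibre of $P$ over a
point of $s\Delta_k$ is the Minkowski sum $\sum_i\frac{x_i}{s}P_i$. So the facet
functions of $P$ are $x_0,\dots,x_k$ and the functions
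$\ell_\eta=\langle\eta,y\rangle+\frac1s\sum_i a_{\eta,i}x_i$. In particular,
$\sigma\leq t:=\frac{s}{k+1}$. It suffices to show that $v(t)\in P^{(t)}$ for
every vertex $v$. Indeed, for $0\leq t'<t$ each $v(t')$ is then a vertex of
$P^{(t')}$ with the same normal cone as $v$, whence $\lambda\geq t$.

Passing to the coordinates at $v$ preserves the above description. So assume
that $v=0$ and that $y_1,\dots,y_m$ are among the $\ell_\eta$. At $v(t)$, all
the $x_i$ and $y_h$ equal $t$, and any other $\ell_\eta$ equals $tB$, where
$$
B=\sum_{h=1}^m\eta_h+\frac1s\sum_{i=0}^k a_{\eta,i}.
$$
We need $B\geq1$. In (iv), put $\alpha=\min_ia_{\eta,i}\geq1$. Each $P_i$
contains $\Delta_m$, so $\eta_h\geq-\alpha$, and the integer $B$ is at least
$(k+1-m)\alpha\geq0$. If $B=0$, then $\ell_\eta=\alpha(1-y_1-\dots-y_m)$ and
$P=\Delta_k\times\Delta_m$. In (v), we have $B=\frac12\sum_ia_i-1\geq1$ unless
$P=2\Delta_2\times\Delta_1$. Both exceptions are products of dilated standard
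simplices.
\end{rem}

\end{document}
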